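# A short proof of the p-capacitary Orlicz–Minkowski theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong, Ye and Zhang solved the Orlicz–Minkowski problem for the $p$-capacity, $1<p<n$. The hard step is to show that the solution has interior points, and for this they use the analysis of lower-dimensional convex sets due to Akman, Gong, Hineman, Lewis and Vogel. We replace that step by one explicit test function. We also remove the approximation by polytopes and the monotonicity assumption on the Orlicz function.

## 1. Introduction

Fix $n\ge2$ and $1<p<n$. Let $B$ be the closed unit ball of $\mathbb R^n$, $S$ the unit sphere, and $o$ the origin. The support function of a compact convex set $K$ is $h_K$. A *convex body* is a compact convex set with nonempty interior. For continuous $f:S\to\mathbb R$ put
$$[f]=\{x\in\mathbb R^n:\ x\cdot u\le f(u)\text{ for all }u\in S\}.$$

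The $p$-capacity of a compact set $E$ is
$$\operatorname{Cap}(E)=\inf\Big\{\int_{\mathbb R^n}|\nabla v|^p\,dx:\ v\in C_c^\infty(\mathbb R^n),\ v\ge1\text{ on }E\Big\}.$$
By truncation and mollification, one may instead take the infimum over compactly supported Lipschitz functions equal to $1$ on $E$. We call these *test functions for $E$*.

Capacity is monotone, translation invariant and homogeneous of degree $n-p$, and $\operatorname{Cap}(B)>0$. It is upper semicontinuous in the Hausdorff metric, because a continuous $v\ge 1$ on $E$ satisfies $(1+\varepsilon)v\ge1$ near $E$.

Let $K$ be a convex body with outer unit normal $\mathbf n$. Its equilibrium potential $U$ is the continuous function that equals $1$ on $K$, is $p$-harmonic outside $K$, and tends to $0$ at infinity. By Lewis and Nyström [9, Theorem 1], $\nabla U$ has nontangential limits from outside at almost every point of $\partial K$, and its nontangential maximal function lies in $L^p(\partial K)$. This defines the finite *$p$-capacitary measure*
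$$\mu_p(K,\omega)=\int_{\{z\in\partial K:\ \mathbf n(z)\in\omega\}}|\nabla U|^p\,d\mathcal H^{n-1},\qquad \omega\subset S\text{ Borel}.$$

**Theorem.** *Let $\psi:[0,\infty)\to[0,\infty)$ be continuous, with $\psi(0)=0$ and $\psi>0$ on $(0,\infty)$. Suppose that $\varphi(s)=\int_0^s\psi$ tends to $\infty$ as $s\to\infty$. For a finite Borel measure $\mu$ on $S$, the following are equivalent.*

*(i) The support of $\mu$ is not contained in any closed hemisphere.*

*(ii) There are a convex body $K\ni o$ and a constant $\tau>0$ such that*
$$\psi(h_K)\,\mu=\tau\,\mu_p(K,\cdot).$$

*Under (i), one can moreover arrange that*
$$\int_S\varphi(h_K)\,d\mu=\varphi(1)\mu(S),\qquad \tau=\frac{p-1}{(n-p)\operatorname{Cap}(K)}\int_S h_K\,\psi(h_K)\,d\mu .$$

With $\phi=1/\psi$, this is the main theorem of Hong, Ye and Zhang [7, Theorem 5.2], who assume in addition that $\phi$ is decreasing. If $o$ is interior to $K$, dividing by $\psi(h_K)$ gives their second form of the equation, $\mu=\tau\,\phi(h_K)\,\mu_p(K,\cdot)$.

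### Previous work

The Minkowski problem for capacity, which corresponds to $\psi\equiv1$, was solved by Jerison [8] for $p=2$. Colesanti, Nyström, Salani, Xiao, Yang and Zhang [4] proved the Hadamard variational formula for all $1<p<n$, but existence only for $p<2$. The obstacle is that, unlike volume, capacity is positive on convex sets of every dimension greater than $n-p$. An extremal set might therefore be flat. Akman, Gong, Hineman, Lewis and Vogel [1, Section 13] overcame this by a delicate study of potentials near flat convex sets, with separate arguments for codimension one and for higher codimension.

The proof in [7] first treats discrete measures without antipodal atoms. It uses [1, Section 13] to show that the extremal polytope is not flat, and the capacitary Minkowski inequality to show that the origin is interior. It then approximates a general measure, uses weak continuity of $\mu_p$, and invokes [1, Section 13] again to show that the limit is not flat.

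Zou and Xiong [10] prove existence and uniqueness for the powers $\psi(s)=s^{q-1}$, $q>1$. Chen, Wang, Zhao and Zhao [3] study smooth data by a curvature flow. I know of no earlier proof of the full theorem that avoids the analysis in [1].

### What is new

The proof below rests on two observations.

1. Since $\psi(0)=0$, adjoining a ball of radius $O(t)$ at the origin changes the constraint by only $o(t)$. Combined with a uniform thickening by $t$, this lets a flat set gain an arbitrarily large multiple of $t$ in capacity, at a cost that is a fixed multiple of $t$. The gain follows from the definition of capacity, in all codimensions at once.
2. Extended by zero, $\varphi$ is $C^1$ on $\mathbb R$. Variations of both signs are then available even when $o\in\partial K$, so a general measure can be treated directly.

We use no result of [1] or [7], no discrete approximation, no weak continuity of $\mu_p$, and no Brunn–Minkowski or Minkowski inequality. The discrete theorem [7, Theorem 5.1] becomes a corollary. The inequalities and uniqueness statements of [7] are not discussed here.

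The variational scheme goes back to Minkowski and Aleksandrov; see [5, 7] for Orlicz constraints, and [2] for a recent use with the origin allowed on the boundary. The gluing of two test functions in Section 2 is the classical device for condensers in series [6, Chapter 2].

### The first variation

To identify the Euler–Lagrange equation, we need the following inequality for every convex body $K$ and every continuous $g:S\to\mathbb R$:
$$\liminf_{t\downarrow0}\frac{\operatorname{Cap}([h_K+tg])-\operatorname{Cap}(K)}{t}\ \ge\ (p-1)\int_S g\,d\mu_p(K,\cdot).\tag{H}$$
This is one half of the standard Hadamard formula [4, Theorem 5.2], which [7] also uses. It is stated in [4] with $o$ interior to $K$, but both sides are unchanged when $K$ is translated. It says nothing about flat sets. For completeness, the Appendix gives a short direct proof of (H); a reader who accepts [4] can skip it.

## 2. Thickening a flat set

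**Lemma.** *Let $K\ni o$ be a compact convex set with empty interior and $\operatorname{Cap}(K)>0$. For $k>1$ and $t>0$ put*
$$L_{k,t}=\operatorname{conv}\big((K+tB)\cup k^2tB\big).$$
*Then*
$$D_k:=\liminf_{t\downarrow0}\frac{\operatorname{Cap}(L_{k,t})-\operatorname{Cap}(K)}{t}\ \longrightarrow\ \infty\qquad\text{as }k\to\infty .$$

*Proof.* Let $H$ be a hyperplane containing $K$. Write $K$ as the union of two compact sets, a core and a rim:
$$K_1=(1-\tfrac1k)K,\qquad K_2=K\setminus\operatorname{int}_HK_1 .$$
Then $\mathcal H^{n-1}(K_2)=\big(1-(1-\frac1k)^{n-1}\big)\mathcal H^{n-1}(K)$; both sides are zero if $\dim K<n-1$. Hence
$$\varepsilon_k:=2k^{1-p}\,\mathcal H^{n-1}(K_1)+2\,\mathcal H^{n-1}(K_2)\longrightarrow0\qquad\text{as }k\to\infty.$$

Fix $k$. The set $L=L_{k,t}$ contains $K_2+tB$. By convexity it also contains $(1-\frac1k)K+\frac1k(k^2tB)=K_1+ktB$. So the Lipschitz function
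$$\eta(x)=\max\Big\{0,\ 1-\frac{\operatorname{dist}(x,K_1)}{kt},\ 1-\frac{\operatorname{dist}(x,K_2)}{t}\Big\}$$
equals $1$ on $K$ and vanishes outside $L$.

For compact $E\subset H$, the volume of $E+rB$ satisfies
$$|E+rB|\le 2r\,\mathcal H^{n-1}\big((E+rB)\cap H\big)=2r\big(\mathcal H^{n-1}(E)+o(1)\big)\qquad(r\downarrow 0).$$
Therefore, as $t\downarrow0$,
$$\int|\nabla\eta|^p\le\frac{|K_1+ktB|}{(kt)^p}+\frac{|K_2+tB|}{t^p}\le t^{1-p}\big(\varepsilon_k+o(1)\big).$$

Fix $a>0$ and let $t<1/a$. If $v$ is a test function for $L$, then $(1-at)v+at\,\eta$ is a test function for $K$. Since $\nabla v=0$ almost everywhere on $L$ and $\nabla\eta=0$ outside $L$, the energies of the two summands add. Taking the infimum over $v$ gives
$$\operatorname{Cap}(K)\le(1-at)^p\operatorname{Cap}(L)+a^p\,t\,\big(\varepsilon_k+o(1)\big).$$
Dividing by $(1-at)^p$ and expanding in $t$, we obtain
$$D_k\ge pa\operatorname{Cap}(K)-a^p\varepsilon_k .$$
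Thus $\liminf_{k\to\infty}D_k\ge pa\operatorname{Cap}(K)$ for every $a>0$. ∎

## 3. Proof of the theorem

### (i) implies (ii)

Extend $\psi$ and $\varphi$ by zero to the negative axis. Since $\psi(0)=0$, the function $\varphi$ is nondecreasing and $C^1$ on $\mathbb R$, with $\varphi'=\psi$. Put
$$\Phi(f)=\int_S\varphi(f)\,d\mu .$$
Call a compact convex set $K$ *feasible* if $o\in K$ and $\Phi(h_K)\le\Phi(1)$.

**Step 1. Some feasible set has maximal capacity.**

The feasible sets are uniformly bounded. Otherwise there would be points $x_j$ of feasible sets with $|x_j|\to\infty$ and $x_j/|x_j|\to e\in S$. These satisfy $\int_S\varphi(x_j\cdot u)\,d\mu(u)\le\Phi(1)$. But the integrand tends to $\infty$ on the hemisphere $\{u:u\cdot e>0\}$, which has positive measure by (i). This contradicts Fatou's lemma.

Hausdorff limits of feasible sets are feasible. So Blaschke's selection theorem and upper semicontinuity give a feasible set $K$ of maximal capacity. As $B$ is feasible, $\operatorname{Cap}(K)>0$.

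Write $h=h_K$. We have $\Phi(h)=\Phi(1)$, since otherwise a slightly larger dilate of $K$ would be feasible. In particular $\mu(\{h>0\})>0$, and we may define
$$\nu=\psi(h)\,\mu,\qquad m=\int_Sh\,d\nu>0,\qquad \lambda=\frac{(n-p)\operatorname{Cap}(K)}{m}>0 .$$

**Step 2. The first-order condition.**

*Let $g_t$, $t>0$, be uniformly bounded continuous functions on $S$ that converge pointwise to a function $g$ as $t\downarrow0$. Then*
$$\limsup_{t\downarrow0}\frac{\operatorname{Cap}([h+tg_t])-\operatorname{Cap}(K)}{t}\le\lambda\int_Sg\,d\nu .\tag{1}$$

Take any real $b>\frac1m\int_S g\,d\nu$ and set $f_t=(1-bt)(h+tg_t)$. By dominated convergence,
$$\lim_{t\downarrow0}\frac{\Phi(f_t)-\Phi(h)}{t}=\int_S(g-bh)\,d\nu<0 .$$
So for small $t$, the positive part $f_t^+$ satisfies $\Phi(f_t^+)=\Phi(f_t)<\Phi(1)$.

The set $[f_t^+]$ contains $o$ and has support function at most $f_t^+$, so it is feasible. It also contains $[f_t]=(1-bt)[h+tg_t]$. By maximality of $K$,
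$$(1-bt)^{n-p}\operatorname{Cap}([h+tg_t])\le\operatorname{Cap}(K).$$
The left side of (1) is therefore at most $b(n-p)\operatorname{Cap}(K)=\lambda bm$. Letting $b$ decrease to $\frac1m\int_S g\,d\nu$ proves (1).

**Step 3. The set $K$ has interior points.**

The support function of $L_{k,t}$ is
$$\max\{h+t,\ k^2t\}=h+tg_t,\qquad\text{where } g_t=\max\{1,\ k^2-h/t\}\in[1,k^2].$$
As $t\downarrow0$, $g_t$ tends to $1$ on $\{h>0\}$ and to $k^2$ on $\{h=0\}$. The latter set is $\nu$-null because $\psi(0)=0$. So (1) gives
$$\limsup_{t\downarrow0}\frac{\operatorname{Cap}(L_{k,t})-\operatorname{Cap}(K)}{t}\le\lambda\,\nu(S)\qquad\text{for every }k>1.$$
The bound does not depend on $k$. By the Lemma, $K$ cannot have empty interior.

**Step 4. The equation.**

Now that $K$ is a convex body, (H) applies. Together with (1) for $g_t=g$, it gives
$$(p-1)\int_Sg\,d\mu_p(K,\cdot)\le\lambda\int_Sg\,d\nu$$
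for every continuous $g$. Replacing $g$ by $-g$ gives equality. Hence $\psi(h)\mu=\tau\mu_p(K,\cdot)$ with $\tau=(p-1)/\lambda$, which is the stated value.

### (ii) implies (i)

We recall Hopf's argument that $\nabla U\ne0$ almost everywhere on $\partial K$. Let $z\in\partial K$ be a point where $\mathbf n(z)$ and the nontangential limit $\nabla U(z)$ exist. Put $y=z+\mathbf n(z)$. The open unit ball about $y$ misses $K$, so $1-U$ is positive and $p$-harmonic there. The comparison principle gives, for some $c>0$,
$$1-U(x)\ge c\big(|x-y|^{\frac{p-n}{p-1}}-1\big)\qquad\text{for }\tfrac12\le|x-y|\le1 .$$
Thus $1-U$ grows at least linearly from $z$ in the direction $\mathbf n(z)$, and so $\nabla U(z)\neq0$.

For $e\in S$, the integral $\int_{\partial K}(\mathbf n\cdot e)^+\,d\mathcal H^{n-1}$ is the area of the projection of $K$ onto $e^\perp$, which is positive. Hence $\mu_p(K,\cdot)$ gives positive measure to every open hemisphere. By (ii), so does $\mu$. ∎

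**Corollary.** *If $\mu$ has finite support and satisfies (i), then $K$ is a polytope with $o$ in its interior.*

*Proof.* Let $F$ be the finite set of $u\in\operatorname{supp}\mu$ with $h_K(u)>0$. By (ii), $\mu_p(K,\cdot)$ is concentrated on $F$. Since $\nabla U\ne0$ almost everywhere, $\mathbf n\in F$ almost everywhere on $\partial K$.

Let $x\notin K$. The points where segments from $x$ to $\operatorname{int}K$ cross $\partial K$ form a nonempty relatively open subset of $\partial K$. One of them therefore has a normal $u\in F$, and then $x\cdot u>h_K(u)$. Hence $K=\bigcap_{u\in F}\{x:x\cdot u\le h_K(u)\}$, and all these $h_K(u)$ are positive. ∎

This is [7, Theorem 5.1], without the hypothesis that $\mu$ has no antipodal atoms.

## Appendix. A direct proof of (H)

We use the Lewis–Nyström theorem quoted in the definition of $\mu_p$, and the Dirichlet principle. The latter says that $U$ minimizes $\int|\nabla w|^p$ among continuous $w\in L^{np/(n-p)}(\mathbb R^n)$ with $\nabla w\in L^p$ and $w=1$ on $K$, and that the minimum is $\operatorname{Cap}(K)$.

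Translate $K$ so that $o$ is interior, and write $h=h_K$. In the coordinates $x=rz$, with $r>0$ and $z\in\partial K$,
$$dx=r^{n-1}\,dr\,d\sigma(z),\qquad d\sigma=(z\cdot\mathbf n)\,d\mathcal H^{n-1}.$$
Rays from $o$ meet $\partial K$ uniformly nontangentially. So $\nabla U(rz)\to\nabla U(z)$ as $r\downarrow1$, almost everywhere and in $L^p(\sigma)$.

On $\partial K$, the Lipschitz functions $z\mapsto U(rz)$ tend uniformly to $1$. The $L^p$ limit of their tangential gradients must therefore vanish. Thus $\nabla U(z)$ is parallel to $\mathbf n(z)$ almost everywhere.

**(a) The case $g>0$.** Let $v$ be a test function for a compact set $L\supset K$. Minimality of $U$ gives $\int|\nabla U|^{p-2}\nabla U\cdot\nabla(v-U)=0$. By Young's inequality,
$$p\operatorname{Cap}(K)=p\int_{\mathbb R^n\setminus L}|\nabla U|^{p-2}\nabla U\cdot\nabla v\le\int|\nabla v|^p+(p-1)\int_{\mathbb R^n\setminus L}|\nabla U|^p .$$
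Taking the infimum over $v$, we get
$$\operatorname{Cap}(L)-\operatorname{Cap}(K)\ge(p-1)\int_{L\setminus K}|\nabla U|^p.\tag{2}$$

Let $z\in\partial K$ have a unique normal $\mathbf n$, and let $0<c<g(\mathbf n)/(z\cdot\mathbf n)$. Then $c\,z\cdot u<g(u)$ for $u$ in an open neighbourhood of $\mathbf n$. Outside that neighbourhood, $h(u)-z\cdot u$ has a positive lower bound. Hence $(1+ct)z\in[h+tg]$ for all small $t>0$. By Fatou's lemma,
$$\liminf_{t\downarrow0}\frac1t\int_{[h+tg]\setminus K}|\nabla U|^p\ge\int_{\partial K}\frac{g(\mathbf n)}{z\cdot\mathbf n}\,|\nabla U|^p\,d\sigma=\int_Sg\,d\mu_p(K,\cdot).$$
With (2), this proves (H) for $g>0$.

**(b) Poincaré's identity.** The usual Rellich–Pohozaev computation gives
$$(n-p)\operatorname{Cap}(K)=(p-1)\int_Sh\,d\mu_p(K,\cdot).\tag{3}$$

To see this, let $\rho(rz)=r$ be the gauge of $K$, so that $\nabla\rho(rz)=\mathbf n/(z\cdot\mathbf n)$ almost everywhere. For $\delta>0$ put
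$$\chi=\min\{1,\ (1+\delta-\rho)^+/\delta\},\qquad X(x)=\chi(x)\,x .$$
For small $|t|$, the map $T=\mathrm{id}+tX$ is a bi-Lipschitz homeomorphism of $\mathbb R^n$ taking $K$ onto $(1+t)K$. Using $U\circ T^{-1}$ in the Dirichlet principle for $(1+t)K$ gives
$$(1+t)^{n-p}\operatorname{Cap}(K)\le\int\big|(I+tDX)^{-\top}\nabla U\big|^p\det(I+tDX)\,dx .$$
Equality holds at $t=0$, so the derivatives of the two sides agree there.

Only the shell $A_\delta=\{1<\rho<1+\delta\}$ contributes to the derivative, and on it $DX=\chi I-\delta^{-1}x\otimes\nabla\rho$. Hence
$$(n-p)\operatorname{Cap}(K)=(n-p)\int_{A_\delta}\chi|\nabla U|^p+\frac1\delta\int_{A_\delta}\Big(p|\nabla U|^{p-2}(x\cdot\nabla U)(\nabla\rho\cdot\nabla U)-\rho|\nabla U|^p\Big).$$
Let $\delta\downarrow0$. The first term on the right tends to $0$. Since $\nabla U(r\,\cdot)$ converges in $L^p(\sigma)$ to a field parallel to $\mathbf n$, the second tends to $(p-1)\int_{\partial K}|\nabla U|^p\,d\sigma$. As $z\cdot\mathbf n=h(\mathbf n)$, this is (3).

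**(c) General $g$.** Choose $b>0$ with $g+bh>0$. For small $t>0$,
$$[h+tg]=(1-bt)\Big[h+\frac{t}{1-bt}\,(g+bh)\Big].$$
By homogeneity and (a), the left side of (H) is at least
$$(p-1)\int_S(g+bh)\,d\mu_p(K,\cdot)-b(n-p)\operatorname{Cap}(K).$$
By (3), this equals $(p-1)\int_Sg\,d\mu_p(K,\cdot)$. ∎
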